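\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\cS{\mathcal S}
\newcommand\rise[1]{^{\overline{#1}}}

\begin{document}

\title[The diagonal of a random staircase tableau]
{The diagonal of a weighted random staircase tableau: a telescoping proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hitczenko and Janson showed that the number of $\alpha$'s on the diagonal of
a weighted random staircase tableau is distributed according to a
two-parameter family of Eulerian numbers. We give a short proof of their
theorem, including the cases of infinite weights. A comparison of two
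neighbouring diagonal boxes, summed along the diagonal, gives the Eulerian
recursion directly. The proof uses no generating function, no insertion
algorithm and no translation to trees or permutations.

We also describe how the argument is related to earlier work on tree-like
tableaux and on the exclusion process.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{S:intro}

Staircase tableaux were defined by Corteel and Williams \cite{CW} in order to
describe the stationary law of the asymmetric exclusion process (ASEP) with
open boundaries. The diagonal of a tableau records a state of the process, so
counting its symbols amounts to counting particles. Dasse-Hartaut and
Hitczenko \cite{DH} did this for uniformly random tableaux, and Hitczenko and
Janson \cite{HJ} found the distribution for arbitrary weights. The aim of
this note is a simpler proof of the latter result.

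The theorem concerns tableaux with two kinds of symbols, and we define only
these.

\begin{definition}
An \emph{$\alpha/\beta$-staircase tableau} of size $n\ge0$, or \emph{tableau}
for short, is a placement of symbols $\alpha$ and $\beta$, at most one per
box, in the Young diagram with row lengths $n,n-1,\dots,1$ from top to
bottom, such that
\begin{itemize}
\item[(S1)] the last box of each row, called its \emph{diagonal box}, holds a
symbol;
\item[(S2)] in each row, only the leftmost symbol may be a $\beta$;
\item[(S3)] in each column, only the topmost symbol may be an $\alpha$.
\end{itemize}
\end{definition}

Let $\cS_n$ be the set of these tableaux; $\cS_0$ consists of the empty one.
For $S\in\cS_n$, write $N_\alpha$ and $N_\beta$ for the numbers of
$\alpha$'s and $\beta$'s, $d_i$ for the diagonal symbol in the $i$th row from
the top, and $A=A(S)$ for the number of $i$ with $d_i=\alpha$. Note that
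$N_\alpha,N_\beta\le n$. As is customary, $\alpha$ and $\beta$ also denote
numerical parameters.

\begin{definition}\label{D:random}
For $\alpha,\beta\in(0,\infty)$, the random tableau $S_{n,\alpha,\beta}$
takes each value $S\in\cS_n$ with probability proportional to
$\alpha^{N_\alpha}\beta^{N_\beta}$. If one parameter is $\infty$, its law is
the limit as that parameter tends to $\infty$. If both are, it is the limit
along $\alpha=\beta\to\infty$. We put
$A_{n,\alpha,\beta}:=A(S_{n,\alpha,\beta})$.
\end{definition}

The generalized Eulerian numbers $v_{a,b}(n,k)$, for $n\ge0$ and
$k\in\mathbb Z$, are given by $v_{a,b}(0,k)=\mathbf 1\{k=0\}$ and, for
$n\ge1$,
\begin{equation}\label{rec}
v_{a,b}(n,k)=(k+a)\,v_{a,b}(n-1,k)+(n-k+b)\,v_{a,b}(n-1,k-1).
\end{equation}
Let $P_{n,a,b}(x):=\sum_k v_{a,b}(n,k)x^k$. Summing \eqref{rec} over $k$
gives $P_{n,a,b}(1)=(n-1+a+b)P_{n-1,a,b}(1)$, and hence
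\begin{equation}\label{total}
P_{n,a,b}(1)=(a+b)\rise n:=(a+b)(a+b+1)\dotsm(a+b+n-1).
\end{equation}

\begin{theorem}[{Hitczenko and Janson \cite[Theorem 1.7]{HJ}}]\label{T}
Let $\alpha,\beta\in(0,\infty]$, and put $a:=1/\alpha$ and $b:=1/\beta$.
If $a+b>0$, then for all $n\ge0$ and $k\in\mathbb Z$,
\begin{equation}\label{main}
\P(A_{n,\alpha,\beta}=k)=\frac{v_{a,b}(n,k)}{(a+b)\rise n},
\qquad
\E\, x^{A_{n,\alpha,\beta}}=\frac{P_{n,a,b}(x)}{(a+b)\rise n}.
\end{equation}
If $a=b=0$, then for all $n\ge2$ and $k\in\mathbb Z$,
\begin{equation}\label{main0}
\P(A_{n,\infty,\infty}=k)=\frac{v_{1,1}(n-2,k-1)}{(n-1)!},
\qquad
\E\, x^{A_{n,\infty,\infty}}=\frac{xP_{n-2,1,1}(x)}{(n-1)!}.
\end{equation}
\end{theorem}

Several routes to this result are known. The proof in \cite{HJ} adds one
column at a time, iterates the resulting functional equation in a catalytic
variable, and recovers \eqref{rec} from an expansion in powers of $x-1$. The
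theorem can also be extracted from Nadeau's generating function for
alternative tableaux \cite[Section 3.3]{N}, which rests on a decomposition
theorem, or from the work of Br\"and\'en, Leander and Visontai \cite{BLV},
which passes through trees to coloured permutations. The simplest earlier
route that we know is the insertion algorithm of Aval, Boussicault and Nadeau
\cite{ABN}, adapted to staircase tableaux by Aval, Boussicault and
Dasse-Hartaut \cite{ABD}. It yields \eqref{rec} as soon as the algorithm has
been constructed and shown to be invertible.

We obtain \eqref{rec} as a telescoping sum. The local correspondences that
evaluate its terms are known: they are the tableau form \cite{CW,CSSW} of the
matrix ansatz of Derrida, Evans, Hakim and Pasquier \cite{DEHP}. Telescoping
the matrix relations is also a known way to find the total weight of all
states, see \cite[Section 2.3.1]{WBE}. Our contribution is the observation
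that the sum still closes when $A$ is held fixed, and is then exactly the
Eulerian recursion.

Section~\ref{S:local} establishes the local correspondences, and
Section~\ref{S:proof} proves Theorem~\ref{T}; neither relies on any outside
result. Section~\ref{S:other} compares the proof with the closest earlier
arguments.

\section{Neighbouring diagonal boxes}\label{S:local}

Fix $a,b>0$ and give $S\in\cS_n$ the weight
\begin{equation}\label{w}
w(S):=a^{n-N_\alpha}\,b^{n-N_\beta}.
\end{equation}
Let $W_{n,k}$ be the total weight of the tableaux in $\cS_n$ with $A=k$, and
let $W_{n,k}(\mathcal E)$ be the total weight of those among them that
satisfy a condition $\mathcal E$.

\begin{lemma}\label{L}
For $n\ge1$ and $k\in\mathbb Z$,
\begin{equation}\label{ends}
W_{n,k}(d_1=\beta)=a\,W_{n-1,k},
\qquad
W_{n,k}(d_n=\alpha)=b\,W_{n-1,k-1},
\end{equation}
and, for $1\le i<n$,
\begin{multline}\label{step}
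W_{n,k}(d_i=\alpha)-W_{n,k}(d_{i+1}=\alpha)\\
=W_{n-1,k}(d_i=\alpha)+W_{n-1,k-1}(d_i=\beta).
\end{multline}
\end{lemma}

\begin{proof}
If $d_1=\beta$, this $\beta$ is alone in the top row by (S2). Removing the
row leaves an arbitrary tableau of size $n-1$, keeps $A$, and divides the
weight by $a$. If $d_n=\alpha$, this $\alpha$ is alone in the leftmost column
by (S3). Removing the column leaves an arbitrary tableau of size $n-1$,
lowers $A$ by one, and divides the weight by $b$. This proves \eqref{ends}.

On the left of \eqref{step}, the tableaux with $d_i=d_{i+1}=\alpha$ cancel.
What remains is the weight of those with $(d_i,d_{i+1})=(\alpha,\beta)$ minus
the weight of those with $(d_i,d_{i+1})=(\beta,\alpha)$. By (S2) and (S3),
the two rows and two columns through these diagonal boxes have the forms (I)
and (II) below, respectively. Form (III) shows the row and the column through
the $i$th diagonal box of a tableau of size $n-1$.
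\[
\text{(I)}\quad
\begin{array}{c|cc}
      & C     & \cdot  \\ \hline
R     & s     & \alpha \\
\cdot & \beta &
\end{array}
\qquad\quad
\text{(II)}\quad
\begin{array}{c|cc}
      & \cdot  & C     \\ \hline
\cdot & \cdot  & \beta \\
R     & \alpha &
\end{array}
\qquad\quad
\text{(III)}\quad
\begin{array}{c|c}
  & C \\ \hline
R & s
\end{array}
\]
Here $R$ is a horizontal strip of $n-i-1$ boxes, $C$ is a vertical strip of
$i-1$ boxes, $s$ is a symbol or a blank, and a dot is an empty box or strip.
The boxes not shown form the same shapes in all three cases: an
$(i-1)\times(n-i-1)$ rectangle and staircases of sizes $i-1$ and $n-i-1$.
Fill them, and $R$ and $C$, in the same way in all three.

Rules (S2) and (S3) depend only on the words obtained by reading rows from
the left and columns from the top, skipping blanks. The rows and columns
through the displayed diagonal boxes have the following words, and all others
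have the same words in the three cases.
\[
\begin{array}{l|c|c|c}
 & \text{(I)} & \text{(II)} & \text{(III)}\\ \hline
\text{rows}    & Rs\alpha,\ \ \beta & \beta,\ \ R\alpha & Rs\\
\text{columns} & Cs\beta,\ \ \alpha & \alpha,\ \ C\beta & Cs
\end{array}
\]
A one-letter word never breaks a rule, and neither does a final $\alpha$ in a
row or a final $\beta$ in a column. We therefore have two bijections.
\begin{itemize}
\item If $s$ is blank, then (I) is a tableau if and only if (II) is. The two
have the same weight and the same $A$, so they cancel.
\item If $s$ is a symbol, then (I) is a tableau if and only if (III) is.
Passing from (I) to (III) lowers each of $n,N_\alpha,N_\beta$ by one, so the
weight is unchanged. It keeps $A$ if $s=\alpha$, and lowers $A$ by one if
$s=\beta$.
\end{itemize}
The cases $s=\alpha$ and $s=\beta$ give the two terms on the right of
\eqref{step}.
\end{proof}

\section{Proof of Theorem \ref{T}}\label{S:proof}

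\begin{proof}[Proof for finite parameters]
Let $n\ge1$ and put $p_i:=W_{n,k}(d_i=\alpha)$. Then
\begin{equation}\label{tele}
W_{n,k}=(W_{n,k}-p_1)+\sum_{i=1}^{n-1}(p_i-p_{i+1})+p_n .
\end{equation}
The first and last terms are given by \eqref{ends}. By \eqref{step}, the sum
counts each tableau of size $n-1$ with $A=k$ once for each of its $k$
diagonal $\alpha$'s, and each one with $A=k-1$ once for each of its $n-k$
diagonal $\beta$'s. Thus
\[
W_{n,k}=a\,W_{n-1,k}+k\,W_{n-1,k}+(n-k)\,W_{n-1,k-1}+b\,W_{n-1,k-1},
\]
which is \eqref{rec}. Since $W_{0,k}=\mathbf 1\{k=0\}$, we conclude that
$W_{n,k}=v_{a,b}(n,k)$.

For $a=1/\alpha$ and $b=1/\beta$ we have
$w(S)=(ab)^n\alpha^{N_\alpha}\beta^{N_\beta}$. Hence, by \eqref{total},
\begin{equation}\label{law}
\P(S_{n,\alpha,\beta}=S)=\frac{w(S)}{(a+b)\rise n},
\end{equation}
and summing over the tableaux with $A=k$ gives \eqref{main}.
\end{proof}

\begin{proof}[Proof for infinite parameters]
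Both $w(S)$ and $v_{a,b}(n,k)$ are polynomials in $a$ and $b$. So \eqref{law}
and \eqref{main} extend by continuity to the case where exactly one of $a,b$
is zero.

Now let $a=b\to0$, with $n\ge2$. Each probability \eqref{law} is a bounded
rational function of $a$, so the limiting law exists. We claim that
\begin{equation}\label{lim}
\frac{v_{a,a}(n,k)}{2a}\longrightarrow v_{1,1}(n-2,k-1).
\end{equation}
This holds for $n=2$, since $P_{2,a,a}(x)=a^2+(2a+2a^2)x+a^2x^2$. For
$n\ge3$, \eqref{rec} and induction show that the left side tends to
\[
k\,v_{1,1}(n-3,k-1)+(n-k)\,v_{1,1}(n-3,k-2),
\]
which equals $v_{1,1}(n-2,k-1)$ by \eqref{rec}. As
$(2a)\rise n/(2a)\to(n-1)!$, formula \eqref{main0} follows from \eqref{main}
and \eqref{lim}.
\end{proof}

\begin{example}
For $n=3$ and $k=1$, listing the tableaux gives
\[
p_1=a^2b+2a^2+2ab+a+b,\qquad p_2=a^2b+a^2+ab,\qquad p_3=a^2b.
\]
In size 2, the diagonals $\alpha\beta$, $\beta\alpha$ and $\beta\beta$ have
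total weights $ab+a+b$, $ab$ and $a^2$. Thus \eqref{step} reads
$p_1-p_2=(ab+a+b)+a^2$ and $p_2-p_3=ab+a^2$.
\end{example}

\begin{remark}
The known product formula for the partition function \cite{CSSW} was not
assumed. It follows from \eqref{law}:
\[
\sum_{S\in\cS_n}\alpha^{N_\alpha}\beta^{N_\beta}
=(\alpha\beta)^n(a+b)\rise n=\prod_{j=0}^{n-1}(\alpha+\beta+j\alpha\beta).
\]
Also, summing \eqref{ends} and \eqref{step} over $k$ shows that, for $a+b>0$,
\[
\P(d_i=\alpha)=\frac{n-i+b}{n-1+a+b},
\]
which is \cite[Theorem 7.1]{HJ}.
\end{remark}

\begin{remark}
The moments, the real-rootedness and the limit theorems for
$A_{n,\alpha,\beta}$ in \cite{HJ} follow from Theorem~\ref{T} and the
recursion \eqref{rec} with no further reference to tableaux. We do not repeat
those deductions.
\end{remark}

\section{Tree-like tableaux and the ASEP}\label{S:other}

The insertion algorithm of \cite{ABN,ABD} acts on tree-like tableaux. In our
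terms, it first applies the move (III)$\to$(I), or undoes one of the two
removals behind \eqref{ends}. These moves alone produce some tableaux several
times and miss others. To repair this, the algorithm singles out a
\emph{special} box in every tableau and, depending on its position, adds a
ribbon of empty boxes; this is a succession of moves (II)$\to$(I). One must
then show that the new box has become the special one, and that the whole
procedure can be reversed.

The proof above needs no special box, ribbon or inverse algorithm. Each move
is made once, at a prescribed place, and \eqref{tele} takes care of the
multiplicities. In return the algorithm gives something that we do not,
namely an explicit bijective construction of all tableaux.

Laborde-Zubieta \cite{LZ} showed that a tree-like tableau has one occupied
corner on average. Occupied corners correspond to occurrences of $d_1=\beta$,
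of $d_n=\alpha$, and of (I) with $s$ a symbol, so after cancellation
\eqref{tele} is a weighted form of his result. His short proof removes the
corner, as we do, but then appeals to the known number of tableaux. He also
proves a finer version by a bijection on lattice paths
\cite[Section 3.5]{LZ}, from which \eqref{rec} could be derived as well. The
telescoping sum takes the place of that bijection.

Finally, Lemma~\ref{L} expresses the relations
\[
DE-ED=D+E,\qquad \langle W|E=a\langle W|,\qquad D|V\rangle=b|V\rangle
\]
of \cite{DEHP} for the symmetric exclusion process, with $D$ and $E$ standing
for a diagonal $\alpha$ and $\beta$. The idea of proving them by inspecting
the box $s$ is taken from \cite[Section 4]{CSSW}. In the calculation
presented in \cite[Section 2.3.1]{WBE}, the normalizing constant is found by
commuting one factor $D$ through $(D+E)^{n-1}$. Identity \eqref{tele} is that
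calculation restricted to states with exactly $k$ particles.

\begin{thebibliography}{99}

\bibitem{ABD}
J.-C. Aval, A. Boussicault and S. Dasse-Hartaut,
The tree structure in staircase tableaux.
arXiv:1109.4907.

\bibitem{ABN}
J.-C. Aval, A. Boussicault and P. Nadeau,
Tree-like tableaux.
\emph{Electron. J. Combin.} \textbf{20} (2013), no.~4, Paper 34.

\bibitem{BLV}
P. Br\"and\'en, M. Leander and M. Visontai,
Multivariate Eulerian polynomials and exclusion processes.
arXiv:1405.6919.

\bibitem{CSSW}
S. Corteel, R. Stanley, D. Stanton and L. Williams,
Formulae for Askey--Wilson moments and enumeration of staircase tableaux.
\emph{Trans. Amer. Math. Soc.} \textbf{364} (2012), 6009--6037.
arXiv:1007.5174.

\bibitem{CW}
S. Corteel and L. Williams,
Tableaux combinatorics for the asymmetric exclusion process and
Askey--Wilson polynomials.
\emph{Duke Math. J.} \textbf{159} (2011), 385--415.

\bibitem{DH}
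S. Dasse-Hartaut and P. Hitczenko,
Greek letters in random staircase tableaux.
arXiv:1202.3092.

\bibitem{DEHP}
B. Derrida, M. R. Evans, V. Hakim and V. Pasquier,
Exact solution of a 1D asymmetric exclusion model using a matrix formulation.
\emph{J. Phys. A} \textbf{26} (1993), 1493--1517.

\bibitem{HJ}
P. Hitczenko and S. Janson,
Weighted random staircase tableaux.
\emph{Combin. Probab. Comput.} \textbf{23} (2014), 1114--1147.
Theorem numbers refer to the version of December 2012, arXiv:1212.5498.

\bibitem{LZ}
P. Laborde-Zubieta,
Occupied corners in tree-like tableaux.
arXiv:1505.06098.

\bibitem{N}
P. Nadeau,
The structure of alternative tableaux.
arXiv:0908.4050.

\bibitem{WBE}
A. J. Wood, R. A. Blythe and M. R. Evans,
Combinatorial mappings of exclusion processes.
arXiv:1908.00942.

\end{thebibliography}

\end{document}
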